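\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Qrb}{\mathcal{Q}}
\renewcommand{\theenumi}{\roman{enumi}}

\title[Infinitely many closed geodesics on orbifolds]{Infinitely many closed geodesics on orbifolds of dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53C22, 57R18}

\begin{document}

\begin{abstract}
Every compact Riemannian $3$-orbifold has infinitely many closed geodesics. We prove the same for compact orbifolds with finite fundamental group in dimension five, and in every dimension $n\geq2$ if the local groups have odd order. In all odd dimensions $n\geq 3$ the problem is reduced to a question about finitely presented groups.
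\end{abstract}
\maketitle

\section{Introduction}

It is an old conjecture that every closed Riemannian manifold of dimension at least two has infinitely many closed geodesics. For simply connected manifolds whose rational cohomology is not generated by one element it was proved by Gromoll and Meyer \cite{GM} and Vigu\'e-Poirrier and Sullivan \cite{VS}, and for the $2$-sphere by Bangert \cite{Ba} and Franks \cite{Fr}. Recent preprints settle it for all spheres \cite{OAI} and for the other compact rank one symmetric spaces \cite{CDZ}. Together with \cite{RT} this covers all closed $3$-manifolds.

Less is known for orbifolds. Guruprasad and Haefliger \cite{GH} extended the criterion of Gromoll and Meyer, and Lange \cite{La} found infinitely many closed geodesics on every compact $2$-orbifold. In odd dimensions the existence of one closed geodesic is a theorem of Lange and Zwickler \cite{LZ}. Our first result solves the problem in dimension three.

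\begin{thmx}\label{A}
Every compact Riemannian $3$-orbifold has infinitely many geometrically distinct closed geodesics of positive length.
\end{thmx}

In higher dimensions there is a group theoretic obstacle, already for manifolds. Call a finitely presented group \emph{exotic} if it is not virtually cyclic, but is covered by the conjugates of finitely many virtually cyclic subgroups. To our knowledge no exotic group is known. Fundamental groups of closed $3$-manifolds are not exotic \cite{PW1}, and neither are linear groups \cite{PW2}.

\begin{thmx}\label{B}
Let $\Orb$ be a compact Riemannian orbifold of dimension $n\geq2$ whose orbifold fundamental group is not exotic, for instance finite. If all local groups have odd order, or if $n=5$, then $\Orb$ has infinitely many closed geodesics.
\end{thmx}

The metric is arbitrary, and the orbifold need not be covered by a manifold. We can also say where a counterexample would have to come from. An orbifold is \emph{subordinate} to $\Orb$ if it arises from $\Orb$ by repeatedly passing to finite covers and to fixed point sets of elements of local groups (see Section \ref{sub:orb}).

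\begin{thmx}\label{C}
Suppose a compact Riemannian orbifold of dimension $n\geq2$ has only finitely many closed geodesics. Then it has a subordinate orbifold $\Qrb$ with $\dim\Qrb\geq4$ and $\dim\Qrb\equiv n \bmod 2$ such that either
\begin{enumerate}
\item the orbifold fundamental group of $\Qrb$ is exotic, or
\item $\Qrb$ is simply connected and even-dimensional, its singularities are isolated, and one of them has even order.
\end{enumerate}
In particular, unless exotic groups exist, every compact Riemannian orbifold of odd dimension $n\geq3$ has infinitely many closed geodesics.
\end{thmx}

An argument of Bangert and Hingston \cite{BH} and the passage to singular strata, as in \cite{Dr,LZ}, reduce these statements to simply connected orbifolds. Here orbifolds differ from manifolds in that a geodesic can be reflected at a singular point of even order and retrace itself. In odd dimensions we turn this to our advantage. A rotation axis of order two creates enough $2$-torsion in the based loop space to force infinitely many such geodesics (Section \ref{sec:axis}).

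If the local groups have odd order, no geodesic is reflected. In this case (Section \ref{sec:odd}) we follow the strategy of \cite{OAI}: the number of transient homology classes of a sublevel set is bounded and monotone under iteration, and the equality case leads to a contradiction. Smith theory was used in a related way in \cite{Sh,CGG}. The proofs in \cite{OAI,CDZ} work modulo $2$ and compute with the symmetric metric. We have no model metric and in general know only the rational cohomology. We therefore count ordinary classes of one parity, which is possible modulo a large prime. The necessary length estimates are adapted from \cite{CDZ} in the appendix.

We have not been able to exclude case (ii), and comment on it in Section \ref{sec:even}.

\begin{question}
Does every Riemannian metric on the weighted projective plane $\mathbb{CP}^2(1,1,2)$ have infinitely many closed geodesics?
\end{question}

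\section{Preliminaries}

\subsection{Orbifolds}\label{sub:orb}
We refer to \cite{GH,La} for the basic notions. Throughout, $\Orb$ is a compact, connected, effective Riemannian $n$-orbifold with underlying space $|\Orb|$, local groups $G_x$ and classifying space $B\Orb$. Its homotopy groups are those of $B\Orb$. A field $k$ is \emph{admissible} if its characteristic divides no $|G_x|$. In this case $B\Orb\to|\Orb|$ is an isomorphism in $k$-homology, and $|\Orb|$ is a $k$-homology manifold if $\Orb$ is orientable.

Closed geodesics have positive length and are counted by their images. They correspond to the periodic orbits of the geodesic flow on the underlying space $|S\Orb|$ of the unit tangent bundle, up to the reversal $v\mapsto-v$. If an orbit is its own reverse, then halfway between $v$ and $-v$ it contains a vector which some element of a local group sends to its negative. Such an element has even order.

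The pairs $(x,g)$, with $x$ a point in a chart and $g\neq1$ a transformation of the chart fixing $x$, form a compact orbifold. We make its components effective and call them the \emph{sectors} of $\Orb$. They are totally geodesically immersed, and they have even codimension if $\Orb$ is orientable. An orbifold $\Qrb$ is \emph{subordinate} to $\Orb$ if it is obtained from $\Orb$ by a finite sequence of passages to sectors and finite covers. There is then a finite-to-one map $|S\Qrb|\to|S\Orb|$ that commutes with the flows. So if $\Orb$ has only finitely many closed geodesics, the same holds for $\Qrb$.

\subsection{Orbifold loop spaces}
The free loops of class $H^1$ form a Hilbert orbifold $\Lambda\Orb$ whose local groups are subgroups of the $G_x$. Its classifying space is weakly equivalent to the free loop space $\Lambda B\Orb$. The energy $E$ satisfies the Palais--Smale condition, and its sublevel sets retract onto finite-dimensional spaces of geodesic polygons; see \cite{GH} and the appendix of \cite{La}.

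We write $\Lambda$ for the underlying space of $\Lambda\Orb$ and put $\Lambda^t=\{\sqrt E<t\}$. Critical and regular values refer to $\sqrt E$. The circle $T=\R/\Z$ acts on $\Lambda$ by rotation, and an involution $\sigma$ acts by reversal. With admissible coefficients $\Lambda$ and $\Lambda B\Orb$ have the same cohomology and the same Borel cohomology $H_T^*$, compatibly with $\sigma$.

\begin{thm}[\cite{GH}]\label{thm:GH}
If $\Orb$ is simply connected and $H^*(|\Orb|;\Q)$ is not generated by one element, then $\Orb$ has infinitely many closed geodesics.
\end{thm}

\section{Local homology of iterated geodesics}\label{sec:local}

In this section $\Orb$ has only finitely many closed geodesics. Let $c$ be one of them, defined on $\R$ with unit speed. Gluing charts along $c$ gives a Riemannian tube $N\to\Orb$ around a geodesic line $\hat c$, cf. \cite[Sect.~4]{GH}. Let $\Gamma_c$ be the group of isometries of $N$ over $\Orb$ that preserve this line. It acts properly and cocompactly on $\hat c(\R)=\R$, and the kernel of this action embeds in a local group. In particular $\Gamma_c$ is virtually cyclic. There is a natural homomorphism $\Gamma_c\to\pi_1(\Orb)$.

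The group $\Gamma_c$ acts on curves $\gamma:\R\to N$ by $(g\gamma)(t)=g\gamma(g^{-1}t)$. Let $\Pi<\Gamma_c$ be an infinite subgroup that acts faithfully on $\R$. Denote by $\ell(\Pi)$ the length of $\R/\Pi$ and by $\Lambda_\Pi$ the manifold of $\Pi$-invariant curves that are locally of class $H^1$. If $\Pi=\langle g\rangle$ is cyclic, then $\Lambda_\Pi$, modulo composition with the centralizer of $g$, describes $\Lambda\Orb$ near a critical circle. All critical circles arise in this way. If $\Pi$ is dihedral, then $\Lambda_\Pi$ is the space of paths between the fixed point sets of two involutions.

Let $S_\Pi\subset\Lambda_\Pi$ consist of the curves $\exp\xi$, where $\xi$ is a small vector field along $\hat c$ and $\langle\xi,\hat c'\rangle$ has mean value zero. This is a slice to the critical circle in the cyclic case and a neighborhood of $\hat c$ in the dihedral case. By our assumption $\hat c$ is an isolated critical point of the energy on $S_\Pi$. The next lemma is the iteration argument of \cite{GM,GT}, with reflections allowed.

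\begin{lem}\label{lem:local}
Fix a coefficient field. There are constants $\rho\geq0$ and $C$ such that for all $\Pi$ the local homology of the energy on $S_\Pi$ at $\hat c$ has total dimension at most $C$, and vanishes in the degrees $d$ with $|d-\rho\,\ell(\Pi)|>C$.
\end{lem}
\begin{proof}
The index of segments of $\hat c$ with fixed end points is $\Gamma_c$-invariant and additive up to a bounded error. Up to a bounded error it is therefore a fixed multiple $\rho$ of the length. It differs by a bounded amount from the index on $S_\Pi$, and the nullity is at most $2n$. This gives the second claim.

Choose an infinite cyclic normal subgroup $Z<\Gamma_c$. The Jacobi fields along $\hat c$ form a finite-dimensional space. After shrinking $Z$ we may thus assume that all nontrivial subgroups of $Z$ fix the same Jacobi fields. Normalize energies and $H^1$-products as mean values over $\R$. The characteristic manifold of $S_\Pi$, that is, the germ of the set where the gradient lies in the null space of the Hessian, is a graph over that null space. It computes the local homology up to a shift in degree \cite{GM}.

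Put $Z'=Z\cap\Pi$. The finite group $\Gamma_c/Z'$ acts on $S_{Z'}$ and preserves its characteristic manifold $M$. The characteristic manifolds of $S_Z$ and $S_\Pi$ are the fixed point sets $M^Z$ and $M^\Pi$. As $Z$ acts trivially on the null space, $M=M^Z$ does not depend on $\Pi$. Hence $M^\Pi$ depends only on the image of $\Pi$ in the finite group $\Gamma_c/Z$, and the first claim follows.
\end{proof}

For $\lambda>0$ and small $\varepsilon$ put $V(\lambda)=H^*(\Lambda^{\lambda+\varepsilon},\Lambda^{\lambda-\varepsilon};k)$, with $k$ admissible. This is the direct sum of the local groups of the critical circles of length $\lambda$. Each of them is obtained from the local cohomology of a slice by taking invariants under a finite group and applying the Wang sequence. The number of critical circles with length in $[t,t+1]$ is bounded independently of $t$. So we obtain the following.

\begin{lem}\label{lem:count}
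The sums $\sum_{t<\lambda\leq t+1}\dim V(\lambda)$ are bounded independently of $t\geq0$. For large $d$ the sums $\sum_\lambda\dim V^d(\lambda)$ are bounded independently of $d$.
\end{lem}

\section{Infinite fundamental groups}

The main part of the following proof adapts \cite{BH} to orbifolds.

\begin{prp}\label{prp:group}
If $n\geq2$ and $\Orb$ has only finitely many closed geodesics, then $\pi_1(\Orb)$ is finite or exotic.
\end{prp}
\begin{proof}
The energy attains a minimum on every component of $\Lambda$. So every element of $\pi_1(\Orb)$ is conjugate into the image of a local group or of one of the groups $\Gamma_c$. Hence $\pi_1(\Orb)$ is exotic or virtually cyclic. After passing to a finite cover it remains to exclude that $\Orb$ is orientable with $\pi_1(\Orb)=\langle g\rangle\cong\Z$.

The universal cover $\tilde\Orb$ has two ends, so $H_{n-1}(|\tilde\Orb|;\Q)\cong H^1_c(|\tilde\Orb|;\Q)\neq0$. Thus there is a least $j\geq1$ for which $\pi=\pi_{j+1}(\Orb)$ is infinite. By the Hurewicz theorem modulo finite groups, $\pi$ is a finitely generated $\Z[g^{\pm1}]$-module. Such modules are residually finite. So $\pi$ has a finite quotient module $Q$ with $|Q|>\max|G_x|$. Passing to a further finite cover we may assume that $g$ acts trivially on $Q$.

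Call the class of a loop in $\pi_1(\Orb)=\Z$ its degree. Along a fixed periodic orbit the degree is proportional to the length, because $\Gamma_c\to\Z$ kills torsion. If $m$ is a large prime, every critical loop of degree $m$ therefore runs $m$ times through an orbit of degree one. Let $c$ be a shortest loop of degree one and $\kappa$ its length. Then there is an $\varepsilon>0$, independent of $m$, such that all critical loops of degree $m$ below the level $m(\kappa+\varepsilon)$ are minima, of length $m\kappa$.

The kernel of the evaluation map $\pi_j(\Lambda B\Orb,c^m)\to\pi_j(B\Orb)$ is $\pi/(1-g^m)\pi$, and this group maps onto $Q$. Choose $|Q|$ spheres of loops based at $c(0)$ which represent the elements of $Q$, and concatenate them with $c^m$. We obtain $|Q|$ different elements of the kernel, represented below the level $m\kappa+C$ with $C$ independent of $m$.

For large $m$ the gradient flow moves these spheres into a tubular neighborhood of the critical circle of $c^m$. As an orbifold this neighborhood is aspherical, and its fundamental group is a subgroup of $\Gamma_c$ that acts on $\R$ by translations. This is a contradiction if $j\geq2$. If $j=1$, the elements of this subgroup that map trivially to $\pi_1(\Orb)$ fix $\hat c$ pointwise. There are fewer than $|Q|$ of them, which is again a contradiction.
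\end{proof}

\section{Geodesics reflected at an axis}\label{sec:axis}

Singularities in odd dimensions were played off against loop space homology in \cite{ALR}, for orbifolds all of whose geodesics are closed. The following lemma is in the spirit of McCleary's theorem on finite complexes \cite{Mc}, which does not apply to $B\Orb$.

\begin{lem}\label{lem:hopf}
Let $\Orb$ be a simply connected rational homology sphere of odd dimension $n\geq3$ with a local group of even order. Then the $\F_2$-Betti numbers of $\Omega B\Orb$ are unbounded.
\end{lem}
\begin{proof}
An involution in a local group has a $(-1)$-eigenspace of even dimension $e$, with $0<e<n$. The Stiefel--Whitney class $w_e(T\Orb)$ restricts nontrivially to the corresponding $B\Z/2$. So $B\Orb$ has $\F_2$-homology in some degree between $2$ and $n-1$, and $\Omega B\Orb$ has $\F_2$-homology in some degree between $1$ and $n-2$. The rational Poincar\'e series of $\Omega B\Orb$ is $P_0(q)=(1-q^{n-1})^{-1}$. Hence its integral homology has $2$-torsion, and its $\F_2$-homology is nonzero in some odd degree.

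Let $P$ be the Poincar\'e series over $\F_2$. By Borel's structure theorem for Hopf algebras \cite[Thm.~7.11]{MM} we have $P=\prod_i(1+q^{d_i})$, and by the above some $d_i$ is odd. Together with the universal coefficient theorem this gives
\[
(1+q^{d_i})P_1=P=P_0+(1+q)P_2,
\]
where the coefficients of $P_1$ and $P_2$ lie between $0$ and those of $P$. If these were bounded, then $(1+q^{d_i})P_1$ and $(1+q)P_2$ would stay bounded for $q\searrow-1$. But $P_0$ has a pole at $-1$.
\end{proof}

\begin{prp}\label{prp:axis}
Let $\Orb$ be simply connected of odd dimension $n\geq3$. If some local group contains an involution with one-dimensional fixed point set, then $\Orb$ has infinitely many closed geodesics.
\end{prp}
\begin{proof}
Suppose not. By Theorem \ref{thm:GH}, $\Orb$ is a rational homology sphere. Consider the unit vectors that span the fixed space of an involution in a local group. They form a compact invariant subset of $|S\Orb|$, which is locally a finite union of flow lines. Hence there is a closed geodesic $c_0:S^1\to\Orb$ such that at each of its points the local group contains the involution that fixes $c_0'$ and is $-1$ on $(c_0')^\perp$.

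Let $X$ be the space of triples $(s,\gamma,s')$, where $s,s'\in S^1$ and $\gamma$ is an orbifold path of class $H^1$ from $c_0(s)$ to $c_0(s')$ in the sense of \cite[Sect.~2.3]{GH}. Such paths have no automorphisms, so $X$ is a Hilbert manifold. As on $\Lambda\Orb$, the energy satisfies the Palais--Smale condition and there are finite-dimensional approximations. Since $c_0$ is null-homotopic, $X$ is weakly equivalent to $S^1\times S^1\times\Omega B\Orb$.

A critical point of positive energy is a geodesic $\gamma$ that is orthogonal to $c_0$ at both ends. At either end its velocity satisfies $v=-v$ in $|S\Orb|$. So $\gamma$ extends to one of the finitely many closed geodesics $c$, and its length is a multiple of half the period of $c$. A periodic orbit contains at most two vectors with $v=-v$, and $c_0$ passes through each point finitely often. Thus the number of critical points with length in $[t,t+1]$ is bounded independently of $t$.

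The involutions at the two ends of $\gamma$ generate a dihedral group $\Pi<\Gamma_c$. Near $\gamma$ the space $X$ coincides with $\Lambda_\Pi$. By Lemma \ref{lem:local} and the Morse inequalities, the $\F_2$-Betti numbers of $X$ are bounded in large degrees. This contradicts Lemma \ref{lem:hopf}.
\end{proof}

\section{Local groups of odd order}\label{sec:odd}

\begin{prp}\label{prp:odd}
Let $\Orb$ be simply connected of dimension $n\geq3$. If all local groups have odd order, then $\Orb$ has infinitely many closed geodesics.
\end{prp}

\subsection{Outline of the proof}\label{sub:outline}
Assume that there are only finitely many. By Theorem \ref{thm:GH} the rational cohomology is generated by a class $x$ of some degree $r$, with $n=hr$ and $x^{h+1}=0$. If $n$ is odd, then $h=1$. For $n\geq4$ we choose an odd prime $p\nmid h+1$ such that $k=\F_p$ is admissible and
\[
H^*(B\Orb;k)=k[x]/(x^{h+1}).
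\]
For $n=3$ the space $|\Orb|$ is a simply connected closed $3$-manifold, hence a homotopy sphere, and we take $p=2$. From now on coefficients are in $k$. Put $\delta=n-1$ for odd $n$ and $\delta=n+r-2$ for even $n$. Let $R=k[\sigma]$ be the group ring of $\Z/2$. If two terms in a short exact sequence of finitely generated $R$-modules are free, then so is the third.

The family $H_d(\Lambda^t)$, $t>0$, is a direct sum of interval modules, called \emph{bars} of degree $d$. The infinite bars form a basis of $H_d(\Lambda)$. The following statement is proved in the appendix.

\begin{prp}\label{prp:bars}
There are a constant $C$ and a function $\theta:\Z\to\R$ with bounded increments such that all finite bars have length at most $C$, and all infinite bars of degree $d$ begin within distance $C$ of $\theta(d)$.
\end{prp}

No periodic orbit is its own reverse. Choose one orbit from each pair of mutually reverse orbits. This divides the critical circles into two classes, compatibly with iteration, and gives a decomposition
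\begin{equation}\label{eq:split}
V(\lambda)=V'(\lambda)\oplus\sigma V'(\lambda).
\end{equation}
We call a graded subspace \emph{split} if it is the sum of its intersections with the two summands. A split $R$-submodule is free in each degree. Using Smith theory we will show that on long intervals of levels the coboundaries of one parity are split. This turns out to be incompatible with the action of $\sigma$ on $\Lambda$.

\subsection{The cohomology of the loop space}
A superscript $+$ denotes the sum over all degrees $\equiv n-1 \bmod 2$, and a superscript $-$ the sum over the other degrees. Write $H^*(BT)=k[u]$. For every $T$-space the Gysin sequence yields
\begin{equation}\label{eq:gysin}
0\to H_T^+/uH_T^+\to H^+\to\ker(u|H_T^-)\to0 .
\end{equation}

\begin{lem}\label{lem:global}
\begin{enumerate}
\item The map $H_T^+(\Lambda)\to H^+(\Lambda)$ is onto.
\item There is an infinite arithmetic progression of degrees $D\equiv n-1\bmod2$ for which the truncation $\tau_{[D-1,D]}C^*(\Lambda)$ is not quasi-isomorphic over $R$ to a two-term complex of finitely generated free modules.
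\end{enumerate}
\end{lem}
\begin{proof}
The cochains on $B\Orb$ are quasi-isomorphic to $k[x]/(x^{h+1})$ as an associative differential algebra. To see this, take a connected model, divide by an acyclic ideal that contains all degrees above $n$, and send $x$ to a cocycle. By \cite{Jo} the groups $H^*(\Lambda)$ and $H_T^*(\Lambda)$ are therefore the Hochschild homology and the negative cyclic homology of this algebra. Both are graded by the weight in $x$.

The Hochschild homology is read off from the standard periodic resolution. In weight zero it is $k$. For odd $n$ it has two generators in each weight $w\geq1$, of degrees $w\delta$ and $w\delta+1$. For even $n$ it has two generators in each weight $j(h+1)+i$ with $j\geq0$ and $1\leq i\leq h$, of degrees $j\delta+ir-1$ and $j\delta+ir$, and none in the other positive weights. The obstructions to lifting a class to $H_T^*$ have the same weight and lower degree. The generators of $H^+$ have the lowest degree in their weight, so (i) follows.

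Let $n\geq4$, so that $p$ is odd. For a two-term complex of free modules, the difference of the dimensions of the two eigenspaces of $\sigma$ is the same on both cohomology groups. If $n$ is odd take $D=j\delta$, and if $r\geq4$ is even take $D=j\delta+r-1$. Then $H^D(\Lambda)=k$ and $H^{D-1}(\Lambda)=0$, which proves (ii) in these cases.

If $r=2$ and $h\geq2$, take $D=j\delta+3$. The Betti numbers of $\Lambda$ over $k$ and $\Q$ agree, so the eigenvalues of $\sigma$ can be computed rationally. The Sullivan model of $\Lambda$ has generators $x,y,\bar x,\bar y$ with $dy=x^{h+1}$ \cite{VS}, and $\sigma$ changes the signs of $\bar x$ and $\bar y$. The group $H^D$ is spanned by $x\bar x\bar y^j$, and $H^{D-1}$ by a cocycle with leading term $x\bar y^j$. The two eigenvalues are opposite, as required.

Finally let $n=3$ and let $D$ be even. The map $B\Orb\to|\Orb|\simeq S^3$ is an $\F_2$-homology equivalence of simply connected spaces, so we may replace $\Lambda$ by $\Lambda S^3$. The map $\gamma\mapsto\gamma(0)^{-1}\gamma$ is a $\sigma$-equivariant retraction onto $\Omega S^3$. Hence the trivial module $\F_2$, placed in degree $D$, is a retract of the truncation. It has infinite projective dimension over $R$, and (ii) follows.
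\end{proof}

\subsection{A Smith inequality}

\begin{lem}\label{lem:loc}
If $pt$ is a regular value, then $u^{-1}H_T^*(\Lambda^{pt})\cong H^*(\Lambda^t)[u^{\pm1}]$. The same holds for pairs of sublevel sets. These isomorphisms respect the long exact sequences and the decomposition \eqref{eq:split}.
\end{lem}
\begin{proof}
Let $\gamma\in\Lambda$ be fixed by $\Z/p\subset T$. The automorphisms of $\gamma$ that cover rotations in $\Z/p$ form an extension of $\Z/p$ by a group of order prime to $p$. The $p$-th roots of $\gamma$ correspond to the splittings of this extension. By Sylow's theorems splittings exist and are conjugate. So $p$-fold iteration identifies $\Lambda^t$ with the fixed point set $Y$ of $\Z/p$ in $\Lambda^{pt}$.

For any pair of $T$-spaces the map $H_T^*\to H_{\Z/p}^*$ is injective, since it is induced by a circle bundle with Euler class $pu=0$. Apply the localization theorem for $\Z/p$ to a space of polygons whose number of vertices is divisible by $p$. It shows that $u^{-1}H_T^*(\Lambda^{pt},Y)=0$. Now consider
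\[
H_T^*(Y)\hookrightarrow H^*_{\Z/p}(Y)=H^*(Y)\otimes H^*(B\Z/p)\to H^*(Y)[u],
\]
where the last map discards the odd part of $H^*(B\Z/p)$. The first map shows that $H_T^*(Y)$ is torsion-free, so its reduction modulo $u$ is $H^*(Y)$. The composition is thus an isomorphism modulo $u$, and hence an isomorphism. All maps used are natural, and iteration preserves our two classes of critical circles.
\end{proof}

For a regular value $t>0$ let $f(t)$ be the dimension of
\[
K(t)=\operatorname{coker}\bigl(H^+(\Lambda)\to H^+(\Lambda^t)\bigr).
\]
This is the number of finite bars of parity $+$ that contain $t$. By Proposition \ref{prp:bars} and Lemma \ref{lem:count} the function $f$ is bounded.

\begin{lem}\label{lem:smith}
If $pt$ is regular, then so is $t$, and
\[
f(pt)\geq f(t)+\dim\ker\bigl(u|H_T^-(\Lambda^{pt})\bigr).
\]
\end{lem}
\begin{proof}
Multiples of critical values are critical. Let $\mathcal K$ be the cokernel of $H_T^+(\Lambda)\to H_T^+(\Lambda^{pt})$, a finitely generated $k[u]$-module. By \eqref{eq:gysin} and Lemma \ref{lem:global}(i) there is an exact sequence
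\[
0\to\mathcal K/u\mathcal K\to K(pt)\to\ker\bigl(u|H_T^-(\Lambda^{pt})\bigr)\to0 .
\]
For large $b$ the space $K(t)$ is the cokernel of $H^+(\Lambda^b)\to H^+(\Lambda^t)$. The restriction from $\Lambda$ to $\Lambda^{pt}$ factors through $\Lambda^{pb}$. By Lemma \ref{lem:loc} the module $u^{-1}\mathcal K$ therefore maps onto $K(t)[u^{\pm1}]$. Hence $\dim\mathcal K/u\mathcal K\geq\operatorname{rank}\mathcal K\geq f(t)$.
\end{proof}

Choose an open interval $J\subset(0,\infty)$ of regular values on which $f$ takes its maximum. By Lemma \ref{lem:smith} the maximum is also attained at all regular values in $p^mJ$, $m\geq1$, and
\begin{equation}\label{eq:free}
H_T^-(\Lambda^t)\text{ is torsion-free for all regular }t\in p^mJ,\ m\geq1.
\end{equation}
Let $B(\lambda)\subset V^-(\lambda)$ be the image of the coboundary map from $H^+(\Lambda^{\lambda-\varepsilon})$.

\begin{lem}\label{lem:split}
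For all $m\geq0$ and $\lambda\in p^mJ$ the $R$-module $B(\lambda)$ is split.
\end{lem}
\begin{proof}
For $m=0$ we have $V(\lambda)=0$. Let $m\geq1$, and assume that $B(\lambda/p)$ is split. The module $\mathcal V=H_T^-(\Lambda^{\lambda+\varepsilon},\Lambda^{\lambda-\varepsilon})$ decomposes as in \eqref{eq:split}. Let $\mathcal B\subset\mathcal V$ be the image of $H_T^+(\Lambda^{\lambda-\varepsilon})$.

The quotient $\mathcal V/\mathcal B$ embeds in $H_T^-(\Lambda^{\lambda+\varepsilon})$, which is torsion-free by \eqref{eq:free}. So $\mathcal B$ is the full preimage in $\mathcal V$ of $u^{-1}\mathcal B$. By Lemma \ref{lem:loc} we have $u^{-1}\mathcal B=B(\lambda/p)[u^{\pm1}]$. Hence $\mathcal B$ is split. By \eqref{eq:gysin} and \eqref{eq:free} the map $H_T^+(\Lambda^{\lambda-\varepsilon})\to H^+(\Lambda^{\lambda-\varepsilon})$ is onto. Thus $B(\lambda)$ is the image of $\mathcal B$, and it is split as well.
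\end{proof}

\subsection{Proof of Proposition \ref{prp:odd}}
The function $\theta$ is unbounded above on the positive integers, since $H_*(\Lambda)$ has infinite dimension and each $H_*(\Lambda^t)$ has finite dimension. For every large $m$ we can therefore choose $D$ as in Lemma \ref{lem:global}(ii) with $\theta(D)$ at bounded distance from the midpoint of $p^mJ$. Then $D\to\infty$ as $m\to\infty$.

By Lemma \ref{lem:count} and Proposition \ref{prp:bars}, the finite bars of degrees $D-2$, $D-1$ and $D$ cover a set of bounded measure. For large $m$ there are thus regular values $t_0<t_1$ in $p^mJ$ that lie on none of these bars, and such that all infinite bars of these degrees begin in $(t_0,t_1)$. In these three degrees we have $H^*(\Lambda^{t_0})=0$ and $H^*(\Lambda)\cong H^*(\Lambda^{t_1})$. Consequently
\[
\tau_{[D-1,D]}C^*(\Lambda)\simeq\tau_{[D-1,D]}C^*(\Lambda^{t_1},\Lambda^{t_0})
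\]
as complexes over $R$.

Filter $C^*(\Lambda^{t_1},\Lambda^{t_0})$ by the level. The successive quotients have the free modules $V(\lambda)$ as their cohomology. By induction on the number of critical values, the complex is filtered quasi-isomorphic to $M=\bigoplus_{t_0<\lambda<t_1}V(\lambda)$ with an $R$-linear differential $\partial$ that strictly raises $\lambda$.

Let $d\in\{D-2,D\}$. The induced filtration of $\partial M^d$ has as its quotients the images of the coboundary maps $H^d(\Lambda^{\lambda-\varepsilon},\Lambda^{t_0})\to V^{d+1}(\lambda)$. Since $H^d(\Lambda^{t_0})=0$, these images are the modules $B^{d+1}(\lambda)$. They are free by Lemma \ref{lem:split}, so $\partial M^{D-2}$ and $\partial M^D$ are free. It follows that both terms of
\[
\tau_{[D-1,D]}M=\bigl(M^{D-1}/\partial M^{D-2}\to\ker(\partial|M^D)\bigr)
\]
are free. This contradicts Lemma \ref{lem:global}(ii). \qed

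\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose $\Orb$ has only finitely many closed geodesics. We may assume that it is orientable. Then $|\tilde\Orb|$ is a simply connected $3$-manifold on which $\pi_1(\Orb)$ acts properly and cocompactly. Near each point the stabilizer acts as the cone over an action on a $2$-sphere, hence linearly in suitable coordinates. So $\pi_1(\Orb)$ is also the fundamental group of a compact orientable $3$-orbifold that is covered by a manifold. Such an orbifold is finitely covered by a manifold \cite{BLP}.

After passing to a finite cover of $\Orb$, the group $\pi_1(\Orb)$ is therefore a closed $3$-manifold group. It is not exotic \cite{PW1}, so it is finite by Proposition \ref{prp:group}. We may thus assume that $\Orb$ is simply connected. By Proposition \ref{prp:odd} some local group contains an involution. This involution is a rotation about an axis, in contradiction to Proposition \ref{prp:axis}.
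\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Among the subordinate orbifolds whose dimension is at least two and congruent to $n$ modulo $2$, let $\Qrb$ be one of least dimension. It has only finitely many closed geodesics, so $\dim\Qrb\geq4$ by \cite{La} and Theorem \ref{A}. Suppose that $\pi_1(\Qrb)$ is not exotic. By Proposition \ref{prp:group} we may then assume that $\Qrb$ is simply connected.

The sectors of $\Qrb$ have even codimension. By minimality they have dimension one if $n$ is odd, and dimension zero if $n$ is even. By Proposition \ref{prp:odd} some local group contains an involution. Proposition \ref{prp:axis} now shows that $n$ is even, and we are in case (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose there are only finitely many closed geodesics. By Proposition \ref{prp:group} we may assume that $\Orb$ is simply connected. If the local groups have odd order, this contradicts \cite{La} for $n=2$ and Proposition \ref{prp:odd} for $n\geq3$. If $n=5$, the orbifold $\Qrb$ in Theorem \ref{C} can only be $\Orb$ itself, and it satisfies neither (i) nor (ii).
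\end{proof}

\section{Isolated singularities of even order}\label{sec:even}

In case (ii) of Theorem \ref{C} some local group $G_x$ contains $-1$. Every geodesic loop at $x$ then extends to a closed geodesic. The proof of Proposition \ref{prp:axis}, with $x$ in place of $c_0$, shows that $\Omega B\Qrb$ has bounded Betti numbers over every field. In even dimensions this is no contradiction. For example, the based loop space of $\mathbb{CP}^2(1,1,2)$ is homotopy equivalent to $S^1\times\Omega S^5$.

The argument of Section \ref{sec:odd} fails at \eqref{eq:split}, and the following observation suggests that a new idea is needed. Katok's Finsler metrics on spheres have only finitely many closed geodesics, see \cite{Zi}. They are invariant under reversal composed with a linear involution of the sphere, and this symmetry maps each of their closed geodesics to itself. So a reversing symmetry that is allowed to fix periodic orbits does not by itself force infinitely many of them.

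\section{Appendix}

We prove Proposition \ref{prp:bars}, with $\Orb$ and $k$ as in Section \ref{sub:outline}. The number of closed geodesics plays no role here. For spheres such estimates are due to \cite{HR,OAI}. We carry the based loop argument of \cite{CDZ}, in particular its square of cuts, over to orbifolds.

\subsection{Levels of based loops}
Let $F$ be the oriented orthonormal frame bundle of $\Orb$. It is a closed oriented manifold with an almost free action of $G=\mathrm{SO}(n)$ and an invariant metric. By a \emph{path} from $f\in F$ to $f'\in F$ we mean a pair $\omega=(\gamma,g)$, where $g\in G$ and $\gamma$ is an $H^1$-curve in $F$ from $f$ to $f'g$. Its length $\ell(\omega)$ is the length of the projection of $\gamma$ to $\Orb$. Products and inverses are given by
\[
(\gamma,g)(\gamma',g')=(\gamma*\gamma'g,\;g'g),\qquad\overline{(\gamma,g)}=(\bar\gamma g^{-1},\;g^{-1}).
\]

Let $\Omega(f,f')$ be the space of these paths. Making $\gamma$ horizontal retracts it onto the space of orbifold paths without changing lengths. So it is a model for $\Omega B\Orb$. Changing the end points changes lengths by a bounded amount, and we often omit them. Put $\Omega^t=\{\ell<t\}$. By polygon approximation the maps $H_*(\Omega^t)\to H_*(\Omega^{t+1})$ have finite rank. The \emph{level} $L(y)$ of a class $y\in H_*(\Omega)$ is the infimum of all $t$ for which it comes from $\Omega^t$. The letter $C$ denotes constants that depend only on $\Orb$ and $k$.

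By the formality noted in the proof of Lemma \ref{lem:global}, the Pontryagin ring $H_*(\Omega)$ is the Ext algebra of $k[x]/(x^{h+1})$. For odd $n$ it is $k[z]$ with $|z|=\delta$, and we put $a=1$. For even $n$ it has the basis $z^m,az^m$, $m\geq0$, where $a$ and $z$ are primitive of degrees $r-1$ and $\delta$. In both cases $|a|=\delta+1-n$, and every nonzero homology group is one-dimensional.

Fix regular points $x_0\neq x_1$ with frames $f_0,f_1$. Given a class in $H_d(\Omega(f_1,f_1))$, cross it with the parameter interval, intersect the evaluation map with $x_0$, and keep the initial part of each loop. This defines a map $\eta:H_d(\Omega)\to H_{d+1-n}(\Omega)$ that raises levels by at most $C$.

\begin{lem}\label{lem:eta}
The class $\eta(z^{m+1})$ is a nonzero multiple of $az^m$, and
\[
L(z^m)\leq L(az^m)\leq L(z^{m+1})+C\leq L(z^m)+2C .
\]
\end{lem}
\begin{proof}
Let $P$ be the contractible space of paths in $B\Orb$ that start at $x_1$, and let $P'$ consist of those that do not end over $x_0$. For $d>0$ the map $\eta$ is, up to sign, the composition
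\[
H_d(\Omega)\to H_d(P')\cong H_{d+1}(P,P')\cong H_{d+1-n}(\Omega).
\]
The space $P'$ fibers over $B(\Orb\setminus\{x_0\})$ with fiber $\Omega$ and trivial monodromy. The base has homology only in the degrees $ir$, $0\leq i<h$. A differential of the Serre spectral sequence that hits $z^{m+1}$ would start in fiber degree $(m+1)\delta+1-ir$ with $0<i<h$. This lies strictly between $|az^m|$ and $|z^{m+1}|$, where $H_*(\Omega)$ vanishes. The first claim and the second inequality follow.

The third inequality comes from multiplication by $z$. For even $n$ the cap product with the class dual to $a$ sends $az^m$ to $\pm z^m$ and does not raise levels. This gives the first inequality.
\end{proof}

\subsection{Filling cycles of based loops}

\begin{lem}\label{lem:fill}
If $y\in H_d(\Omega^t)$ vanishes in $\Omega$, then it vanishes in $\Omega^{t+C}$.
\end{lem}
\begin{proof}
Let $y$ be based at $f_0$. Fix $m\geq0$ and put $q=|az^m|$, $s=L(z^{m+1})+1$ and $s'=L(az^m)$. Then $|s-s'|\leq C$ by Lemma \ref{lem:eta}. Represent $z^{m+1}$ by a class $w\in H_*(\Omega^s(f_1,f_1))$. Choose $\varphi\in H^q(\Omega(f_1,f_0),\Omega^{s'}(f_1,f_0))$ with $\varphi(az^m)\neq0$.

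Let $W=\Omega^t(f_0,f_0)\times\Omega^s(f_1,f_1)\times[0,1]^2\times G$ and define
\[
e:W\to F\times F,\qquad e(\omega,\omega',v,v',g)=(\gamma(v),\gamma'(v')g).
\]
Let $W_0$ and $W_1$ be the preimages of the diagonal and of a small invariant tubular neighborhood of it. On $W_1$ the short geodesic between the two components of $e$, together with $g$, is a path $\xi$ from $\gamma(v)$ to $\gamma'(v')$. We cut both loops and exchange their tails:
\[
\alpha=\omega_{\leq v}\,\xi\,\omega'_{\geq v'}\in\Omega(f_0,f_1),\qquad
\beta=\omega'_{\leq v'}\,\bar\xi\,\omega_{\geq v}\in\Omega(f_1,f_0).
\]
Then $\ell(\alpha)+\ell(\beta)<t+s+C$.

Define $\Psi:H_*(W,W\setminus W_0)\to H_{*-\dim F-q}(\Omega^{t+C})$ as follows. The cap product with the Thom class of the diagonal gives a class on $W_1$. Regard it relative to $\{\ell(\beta)<s'\}$, excise $\{\ell(\beta)\leq s'-1\}$, take the cap product with $\beta^*\varphi$, and apply $\alpha$. After the excision we have $\ell(\alpha)<t+s-s'+C$, so the result lies below the stated level.

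As $x_0\neq x_1$, the set $W_0$ avoids the corners of the square. Each edge $I$ of the square thus defines a relative class $y\times w\times[I]\times[G]$, and the four classes add up to zero. We compute their images under $\Psi$, which have degree $d$. On the edges $v=1$ and $v'=1$ we first translate $g$ by the group component of $\omega$ or $\omega'$, respectively. This does not change the classes, because $[G]$ has top degree and the Thom class is $G$-invariant.
\begin{enumerate}
\item On $v=1$, both $\beta$ and the intersection condition are independent of $\omega$, and $\alpha$ begins with $\omega$. The image is $\pm y\cdot w'$ with $w'\in H_0(\Omega^{s-s'+C})$. The augmentation of $w'$ is $\pm\varphi(\eta(w))\neq0$. The level $s-s'+C$ is bounded and $\Omega$ is connected. So at a fixed higher level $w'$ is a nonzero multiple of a point.
\item On $v'=0$ we get in the same way $\pm y'\cdot w$, with $y'\in H_{d-(m+1)\delta}(\Omega^{t-s'+C})$. The construction of $y'$ commutes with increasing $t$, so $y'$ vanishes in $\Omega$.
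\item On $v'=1$, both $\alpha$ and the intersection condition are independent of $\omega'$. The first cap product gives the product of $w$ with a class carried by a polyhedron of dimension $d+1-n$. The image under $\Psi$ factors through the $d$-th homology of an open subset of this polyhedron, so it is zero.
\item On $v=0$ the image factors likewise through an open subset of a polyhedron of dimension $|w|+1-n=q$. It is zero if $d>q$. In any case it comes from $\Omega^{s+C}$.
\end{enumerate}

First let $d\leq|a|$ and take $m=0$. Then $y'$ has negative degree. So in $\Omega^{t+C}$ the class $y$ equals a class that comes from a fixed sublevel set $\Omega^C$. The classes from $\Omega^C$ that vanish in $\Omega$ do so at a common level, because $H_*(\Omega^C)\to H_*(\Omega^{C+1})$ has finite rank. This proves the lemma for $d\leq|a|$.

If $d>|a|$, take $m$ maximal with $q<d$. Then $y$ is a multiple of $y'\cdot w$ in $\Omega^{t+C}$, and $|y'|\leq|a|$. By the first case $y'$ vanishes at the level $t-s'+C$. Hence $y$ vanishes at the level $t+C$.
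\end{proof}

\subsection{Proof of Proposition \ref{prp:bars}}
Put $\theta(d)=L(z^{\lfloor d/\delta\rfloor})$ for $d\geq0$ and $\theta(d)=0$ for $d<0$. By Lemma \ref{lem:eta} its increments are bounded. Call a filtered space $X$ \emph{controlled} if there is a $C$ such that
\begin{align*}
H_d(X^t)&\to H_d(X^{t+C})&&\text{is zero for }t\leq\theta(d)-C,\\
H_d(X,X^t)&\to H_d(X,X^{t+C})&&\text{is zero for }t\geq\theta(d)+C.
\end{align*}
By Lemmas \ref{lem:eta} and \ref{lem:fill} the space $\Omega$ is controlled.

We may filter $\Lambda$ by length, since reparametrization shows that this does not change the homology of the sublevel sets. Let $U\subset|\Orb|$ be an open subset of the image $B/G_x$ of a small ball $B$ in a chart, with preimage $\tilde U\subset B$. The space of loops based at points of $\tilde U$ is homotopy equivalent to $\tilde U\times\Omega$, by maps and homotopies that change lengths by a bounded amount. It is controlled by the K\"unneth formula. Its quotient by $G_x$ is the part of $\Lambda$ over $U$, and this is controlled because $k$ is admissible. By the Mayer--Vietoris sequences, the union of two controlled open sets with controlled intersection is controlled. Induction over a finite cover of $|\Orb|$ shows that $\Lambda$ is controlled.

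It follows that the infinite bars of degree $d$ begin in $[\theta(d)-C,\theta(d)+2C]$. Suppose $y\in H_d(\Lambda^t)$ vanishes in $\Lambda$. If $t\leq\theta(d)-C$, it vanishes at the level $t+C$. Otherwise $t'=\max\{t,\theta(d+1)+C\}$ exceeds $t$ by a bounded amount. At the level $t'$ the class $y$ is the boundary of a class in $H_{d+1}(\Lambda,\Lambda^{t'})$, so it vanishes at the level $t'+C$. \qed

\end{document}
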